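# Escape to infinity and surviving attractors in delayed gradient systems with multi-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a gradient system whose right-hand side is delayed by $\tau$. From simulations with two-well potentials, Janson and Marsden concluded that a growing delay destroys the local attractors, lets the trajectory visit all minima, and finally leaves infinity as the only attractor. We determine analytically how much of this holds at large delay. For potentials with superquadratic growth and any number of non-degenerate wells and of variables, every non-stationary constant initial function escapes to infinity once $\tau$ is large. With one variable, the trajectory passes through every minimum within an explicit time. Moreover, an attractor in a fixed ball lies within $O(1/\tau)$ of escaping initial functions, and this order is sharp. However, attractors need not disappear. There is a real-analytic two-well potential with quartic growth that has infinitely many stable limit cycles for every $\tau>0$. Attractors confined to single wells can also survive at arbitrarily large delays.

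> **Does a long enough delay free gradient descent from every local minimum? For a system started at rest away from a fixed point, we prove that it does, however many wells and variables there are. Yet the same system can keep stable oscillations at every delay. Constant initial functions do not lead to these oscillations at large delays, so the usual numerical experiment would miss them.**

## I. Introduction

Gradient descent on a multi-well potential $V$ stops at a local minimum. Janson and Marsden [1,2] proposed to overcome the barriers between minima deterministically, using the delay differential equation (DDE)

$$\dot x(t)=f(x(t-\tau)),\qquad f=-\nabla V,\qquad x\in\mathbb R^N. \tag{1}$$

Their simulations for $N=1$, interpreted through homoclinic bifurcations, led to two general statements.

**(S1)** As $\tau$ grows, the attractors localised near the minima disappear, and the trajectory visits all minima.

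**(S2)** Above some threshold of $\tau$ no bounded attractor remains, and trajectories go to infinity.

In [1], the analytical verification of (S2) and the case $N>1$ were posed as open problems. The basins of attraction there were computed from constant initial functions.

Each statement makes one claim about trajectories and one about attractors. We prove the claims about trajectories for constant and nearly constant initial functions, including escape for all $N$. We disprove the claims about attractors, and replace them by a sharp bound on the basins.

Section II reviews the closest rigorous results, and Section III treats the eigenvalues of fixed points. Section IV states and proves the theorems. Section V relates them to optimisation, and Section VI discusses what remains open.

## II. Known behaviour of related delay systems

### A. Cycles and homoclinic orbits

Nussbaum [3] proved that a sufficiently sharp single well, with $f$ suitably bounded, supports a periodic solution. Walther obtained homoclinic orbits to a fixed point [4] and to a cycle [5] for special classes of $f$. For equations with an additional decay term, recent work gives connecting orbits [6] and chaos in the Mackey–Glass equation [7]. These results do not describe a given multi-well potential as $\tau\to\infty$.

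### B. Stable cycles at large delay

A cycle of period $T$ at delay $\tau$ reappears at all delays $\tau+nT$ [8]. Sieber et al. [9] gave a criterion for its stability at large $n$. Their stability conditions require an exponentially stable instantaneous part, which (1) lacks.

Ivanov and Losson [10] and Stoffer [11] constructed stable rapid oscillations by smoothing step-like feedback. Vas [12] obtained infinitely many stable slow oscillations from feedback with plateaus on a sequence of scales. We borrow both devices. In those works the feedback is designed for a given delay, whereas we need one function that serves all delays.

Fiedler et al. [13] found infinitely many stable cycles in the second-order delayed Duffing oscillator, for delays below a bound. In [14], infinitely many cycles of a price model are obtained for every reaction delay, but their stability is left open.

## III. Eigenvalues of fixed points at large delay

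With time measured in units of $\tau$, Eq. (1) becomes

$$\dot x(t)=\tau f(x(t-1)). \tag{2}$$

At a non-degenerate fixed point, the symmetric Jacobian $f'$ has real eigenvalues $J_1,\dots,J_N\neq0$. The eigenvalues of the fixed point are the roots of

$$\Delta_j(\lambda)=\lambda-\tau J_je^{-\lambda}.$$

We need a vertical line that avoids these roots and lies to the left of the leading ones. Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $\tau$ or on the solution.

**Lemma 1.** *For every sufficiently large $\tau$ there is $\sigma\in[\tau^{1/64},2\tau^{1/64}]$ such that, with $\gamma=\ln(\tau/\sigma)$, the following holds for each $j$.*

*(a) On the line $\operatorname{Re}\lambda=\gamma$ we have $|1/\Delta_j|\le C$ and $|\lambda/\Delta_j|\le C\sigma$.*

*(b) $\Delta_j$ has a root with $\operatorname{Re}\lambda\ge\gamma+1$ and $|\lambda|\le2\operatorname{Re}\lambda$.*

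*Proof.* Take $c_0\in(0,1)$ so small that $|\cos s|<2c_0$ on less than a fraction $1/(2N)$ of each period. For large $\tau$ we can choose $\sigma$ in the given range with $|\cos(J_j\sigma)|\ge2c_0$ for all $j$.

On the line, $\Delta_j=\gamma+i\omega-J_j\sigma e^{-i\omega}$. Suppose that $|\Delta_j|<c_0$. Comparing moduli and using $\gamma^2=o(\sigma)$ gives $\big||\omega|-|J_j|\sigma\big|\le c_0+o(1)$. Comparing real parts gives $\cos\omega=o(1)$. Hence $|\cos(J_j\sigma)|\le c_0+o(1)$, a contradiction. The second bound in (a) follows from $|\lambda|\le|\Delta_j|+|J_j|\sigma$.

For (b), take $\lambda=W_0(\tau J_j)$, where $W_0$ is the principal branch of the Lambert function. Since $W_0(s)=\ln s-\ln\ln s+o(1)$ as $|s|\to\infty$ [15], we have $\operatorname{Re}\lambda=\ln\tau-\ln\ln\tau+O(1)$ and $\operatorname{Im}\lambda=O(1)$. ∎

## IV. Behaviour of systems with multi-well potentials at large delay

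### A. Model

We use the following assumption.

**(H)** $V\in C^3(\mathbb R^N)$, $V(x)\to\infty$ as $|x|\to\infty$, and all critical points are non-degenerate. For some $p>1$ and all large $|x|$,

$$|f(x)|\ge c|x|^p,\qquad \|f'(x)\|\le C|x|^{p-1}.$$

The two-well examples in the main text of [1] have this growth with $p=3$.

The set $Z$ of critical points is finite. Put $\rho(\xi)=\operatorname{dist}(\xi,Z)$. By (H), $|f(\xi)|\ge c\rho(1+\rho)^{p-1}$, and $\|f'\|\le C(1+\rho)^{p-1}$ on the ball of radius $\rho$ about $\xi$. We can therefore fix $\kappa\in(0,1/(10\sqrt N)]$ such that

$$|f(y)-f(\xi)|\le\tfrac12|f(\xi)|\quad\text{whenever}\quad|y-\xi|\le\kappa\rho(\xi). \tag{3}$$

A *history* is a continuous initial function $\varphi$ on $[-\tau,0]$, and distances between histories are taken in the maximum norm. A history is *nearly constant* if $\|\varphi-\xi\|\le\kappa\rho(\xi)$ for some $\xi\notin Z$. Every non-stationary constant history is nearly constant.

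Solutions exist for all $t\ge0$ by the method of steps. A solution *escapes* if $\max_{[t-\tau,t]}|x|\to\infty$ as $t\to\infty$.

### B. Overview of results

The first two theorems hold for every potential satisfying (H).

**Theorem 1 (escape).** *There is $\tau_\infty$, depending only on $V$, such that for $\tau\ge\tau_\infty$ every nearly constant history escapes. If $N=1$, the solution passes through every critical point of $V$ by the time*

$$\tau\left(5+\frac{2\max\{0,-\ln\rho(\xi)\}}{\ln\tau}\right), \tag{4}$$

*and does so infinitely often afterwards.*

The threshold is uniform, however close the history is to a fixed point.

**Theorem 2 (thin basins).** *For every $B>0$ there are $C_B$ and $\tau_B$ with the following property. If $\tau\ge\tau_B$ and a solution satisfies $|x|\le B$ on $[-2\tau,\tau]$, then some history within $C_B/\tau$ of $x|_{[-\tau,0]}$ escapes.*

In particular, this applies to every point of every attractor contained in the ball $|x|\le B$.

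In the next two theorems $N=1$, and $V_0$ is any $C^\infty$ potential satisfying (H), for example $x^4/4-x^2/2$.

**Theorem 3 (attractors at every delay).** *There is a real-analytic $V$ for which (1) has infinitely many exponentially stable limit cycles for every $\tau>0$. It satisfies (H), has the same $p$ and the same number of wells as $V_0$, and can be taken arbitrarily $C^3$-close to $V_0$ on any given compact interval.*

**Theorem 4 (local attractors).** *Let $\epsilon>0$. There is a potential $V$ with the same critical points as $V_0$, with $\|V-V_0\|_{C^1}<\epsilon$, and with $V'=V_0'$ outside the $\epsilon$-neighbourhoods of the minima. For all $\tau$ in a set $\mathcal D$, each of these neighbourhoods contains an asymptotically stable fixed point or limit cycle. Either of the following can be arranged.*

*(a) $V\in C^\infty$, and $V''=V_0''$ at the critical points. The set $\mathcal D$ contains $[0,1/\epsilon]$ and has lower density greater than $1-\epsilon$. For large $\tau\in\mathcal D$, the attractors are cycles that attract all histories within $c/\tau$ of them.*

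*(b) $V'$ is locally Lipschitz and is $C^\infty$ away from the minima. Near each minimum $x^*$ we have $c\le V'(x)/(x-x^*)\le C$. The set $\mathcal D$ is all of $[0,\infty)$.*

Theorem 3 refutes the claim about attractors in (S2), and Theorem 4 refutes the one in (S1). Theorem 4(a) also shows that the order $1/\tau$ in Theorem 2 is sharp.

### C. Escape to infinity

In this subsection and the next we use the time units of (2). Put

$$M(t)=\max\Big\{1,\ \max_{-1\le s\le t}|x(s)|\Big\}.$$

The basic observation is that lingering near a non-critical point causes a large displacement one delay later. By (3), if $|x(s)-\xi|\le\kappa\rho(\xi)$ on $[s_1,s_2]$, then

$$|x(s_2+1)-x(s_1+1)|\ge\tfrac12\tau(s_2-s_1)|f(\xi)|. \tag{5}$$

This gives an escape criterion in the spirit of Landau's inequality between a function and its first two derivatives [16].

**Lemma 2.** *There is $r_0>1$, independent of $\tau>0$, such that if $r=M(t+1)/M(t)\ge r_0$ for some $t\ge0$, then $M(t+2)/M(t+1)\ge r^{(1+p)/2}$. The solution then escapes at a doubly exponential rate.*

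*Proof.* Let $A=M(t)$. Choose $s_2\in(t,t+1]$ such that $\xi=x(s_2)$ has $|\xi|=rA$. For large $r_0$, both $\rho(\xi)$ and $|\xi-x(t)|$ are at least $rA/2$.

On $[t,t+1]$ we have $|\dot x|\le C\tau A^p$. Hence $s_1=s_2-\kappa rA/(2C\tau A^p)$ satisfies $s_1\ge t$, and (5) applies on $[s_1,s_2]$. It gives

$$M(t+2)\ge c\,r^p\,M(t+1).$$

For large $r_0$ we have $cr^p\ge r^{(1+p)/2}$, and the estimate can be iterated. Thus the maximum of $|x|$ on $[t+k,t+k+1]$ grows doubly exponentially in the integer $k$. A bound for $|x|$ on any unit interval gives a bound on the next one, so the solution escapes. ∎

For a nearly constant history with large $|\xi|$, (5) gives $M(1)/M(0)\ge c\tau|\xi|^{p-1}$. So an open set of histories escapes for every $\tau>0$, as observed in [1].

*Proof of Theorem 1.* Write $\rho=\rho(\xi)$ and $\delta=\tau^{-1/16}$. We will find a time $t_1$ with

$$0\le t_1\le\frac{2\max\{0,-\ln\rho\}}{\ln\tau},\qquad M(t_1+1)\ge c\,\tau^{1/4}M(t_1). \tag{6}$$

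Lemma 2 then gives escape for large $\tau$.

*Step 1: histories away from the fixed points.* Applying (5) on $[-1,0]$ gives $M(1)\ge c\tau\rho$, while $M(0)\le C(1+\rho)$. If $\rho\ge\delta/4$, then (6) holds with $t_1=0$.

*Step 2: growth near a fixed point.* Let $\rho<\delta/4$, and let $x^*$ be the nearest critical point. Put $y=x-x^*$ and use orthonormal eigenvectors of $f'(x^*)$ as axes. Then $f_j=J_jy_j+h_j(y)$, with $|h(y)|\le C|y|^2$ for $|y|\le1$.

Take any $t_1\ge0$ such that $|y|\le\delta$ on $[-1,t_1]$, and set

$$K=\max_{[-1,\,t_1+1]}|y|\le C\tau\delta,\qquad U=\big\|e^{-\gamma s}y(s)\big\|_{L^2(-1,t_1)},$$

with $\gamma$ and $\sigma$ from Lemma 1. We use the Laplace transform, as in linear DDE theory [17]. Let $\hat y=\int_{-1}^{t_1}e^{-\lambda s}y(s)\,ds$, and define $\hat h$ from $h(y(s))$ in the same way. Multiplying (2) by $e^{-\lambda t}$ and integrating by parts over $[0,t_1+1]$ gives

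$$\Delta_j(\lambda)\hat y_j=\zeta_j(-1)-\zeta_j(t_1)+\tau e^{-\lambda}\hat h_j, \tag{7}$$

where

$$\zeta(t)=e^{-\lambda(t+1)}y(t+1)+\lambda\int_t^{t+1}e^{-\lambda s}y(s)\,ds .$$

First consider (7) on the line $\operatorname{Re}\lambda=\gamma$, where $|\tau e^{-\lambda}|=\sigma$. By Lemma 1(a), the $L^2$ norm of $1/\Delta_j$ on this line is at most $C\sigma\|1/\lambda\|_{L^2}\le C\sigma$. Divide (7) by $\Delta_j$ and apply Plancherel's theorem, using both bounds of Lemma 1(a). This yields

$$U\le C\sigma\big(e^\gamma\rho+e^{-\gamma t_1}K+\delta U\big). \tag{8}$$

Next choose $j$ with $|(\xi-x^*)_j|\ge\rho/\sqrt N\ge10\kappa\rho$, and evaluate (7) at the root from Lemma 1(b). The left side vanishes. The terms on the right satisfy

$$|\zeta_j(-1)-(\xi-x^*)_je^\lambda|\le3\kappa\rho|e^\lambda|,\qquad|\zeta_j(t_1)|\le3e^{-\gamma t_1}K,$$

and the Cauchy–Schwarz inequality gives $|\hat h_j|\le C\delta e^{\operatorname{Re}\lambda-\gamma}U$. Therefore

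$$e^\gamma\rho\le C\big(e^{-\gamma t_1}K+\sigma\delta U\big). \tag{9}$$

Since $\sigma^2\delta\to0$ as $\tau\to\infty$, Eqs. (8) and (9) imply

$$U\le C\sigma e^{-\gamma t_1}K,\qquad e^\gamma\rho\le Ce^{-\gamma t_1}K. \tag{10}$$

The second inequality gives $e^{\gamma t_1}\le C\sigma\delta/\rho\le1/\rho$. As $\gamma\ge\frac12\ln\tau$, every admissible $t_1$ obeys the bound in (6). So $|y|$ reaches $\delta$, and from now on $t_1$ is the first time it does.

*Step 3: the departure is slow.* By (2) and (10),

$$\|\dot y\|_{L^2(0,t_1)}\le C\tau e^{\gamma(t_1-1)}U\le C\sigma^2K.$$

Hence $|y(t_1)-y(s)|\le C\sigma^2K\sqrt{t_1-s}$ on $[0,t_1]$. With the same $C$, put $\ell=(\kappa\delta)^2/(C\sigma^2K)^2$. Since $|y(t_1)-y(0)|\ge\delta/2$, we have $\ell\le t_1$.

Also $\rho(x(t_1))=\delta$ for large $\tau$, so (5) applies on $[t_1-\ell,t_1]$ and gives $K\ge c\tau\ell\delta$. Thus

$$K^3\ge c\,\tau\delta^3\sigma^{-4}\ge c\,\tau^{3/4}.$$

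Since $M(t_1)\le C$, this proves (6).

*Step 4: one variable.* Let $Z\subset[-b,b]$ and $F=\max_{[-b,b]}|f|$. Suppose that $x\ge-b$ on $[s_0-1,t]$, where $s_0\ge0$. Then $\dot x\le\tau F$ on $[s_0,t]$.

Let $s$ maximise $x$ on $[s_0,t]$. Either $s\le s_0+1$, or $\dot x(s)\ge0$ and hence $x(s-1)\le b$. In both cases $x(s)\le\max\{x(s_0),b\}+\tau F$. Therefore $M(t)\le C\tau M(s_0)$. The same bound holds if $x\le b$ on $[s_0-1,t]$.

However, (6) and Lemma 2 give $M(t_1+5)\ge c\tau^{5/4}M(0)$. So $x$ takes values on both sides of $[-b,b]$ by the time $t_1+5$. The history avoids $Z$, so every critical point is crossed at a positive time, which proves (4). Taking $s_0$ arbitrary and $t\to\infty$ gives infinitely many crossings. ∎

### D. Basins of attraction

A bounded solution must often be where the curvature of $V$ is appreciable. A perturbation matched to that curvature accumulates over the whole delay interval.

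*Proof of Theorem 2.* Here constants may depend on $B$. Put $H(s)=f'(x(s))$. By non-degeneracy, $|f|+\|f'\|\ge\beta>0$ on the ball of radius $B$.

Let $I\subset[-1,0]$ be an interval of length $\ell/\tau$, where $\ell=4B/\beta$, and let $\mu$ be the mean of $\|H\|$ on $I$. Integrating (2) over $I+1$ shows that the mean of $f(x)$ on $I$ has norm at most $2B/\ell=\beta/2$. Since $|\dot x|\le C\tau$, the values of $f(x)$ on $I$ differ from this mean by at most $C\ell\mu$. Hence

$$\beta\le\beta/2+(C\ell+1)\mu,$$

and so $\mu\ge c$. Disjoint intervals of this kind cover at least half of $[-1,0]$ for large $\tau$. Consequently, some coordinate vector $\mathbf e$ satisfies $\int_{-1}^0|H\mathbf e|^2ds\ge c$.

Add $(k/\tau)H(s)\mathbf e$ to the history. On $[0,1]$ the new solution is

$$\tilde x(t)=x(t)+kv(t)+O\!\left(\frac{k+k^2}{\tau}\right),\qquad v(t)=\int_{-1}^{t-1}H^2\mathbf e\,ds.$$

The symmetry of $H$ gives $\mathbf e\cdot v(1)\ge c$, and also $|\dot v|\le C$.

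Put $\xi=kv(1)$. Choose a small $\ell_0$ and then a large $k$, both depending only on $V$ and $B$. For large $\tau$ we then have

$$|\tilde x(t)-\xi|\le B+1+Ck\ell_0\le\kappa\rho(\xi)\quad\text{on }[1-\ell_0,1].$$

By (5), the new solution has $M(2)\ge c\tau$, whereas $M(1)\le C$. It escapes by Lemma 2. ∎

### E. A limit cycle that survives large delays

We return to the original time, with $N=1$. Define the step function

$$g_0(z)=\begin{cases}1,&z<0,\\-2,&2<z<4,\\-\tfrac12,&\text{otherwise,}\end{cases}$$

and put $\eta=10^{-4}$. A *cell* is a Lipschitz function $g$ on $[-11,11]$, with $|g|\le2$, that equals $g_0$ outside the $\eta$-neighbourhoods of $0$, $2$ and $4$. Inside these three *layers* it is otherwise arbitrary. In particular, the central layer may contain a whole multi-well landscape.

The steps are chosen so that the period of a certain cycle does not depend on the delay.

**Lemma 3.** *Every cell has a period $T\in[17.8,18.2]$ with the following property. Let $\tau=d+nT$, with $d\in[4.3,4.7]$ and an integer $n\ge1$. Then $\dot x=g(x(t-\tau))$ has a $T$-periodic solution $q$ with $-10<q<5$ and $\max q>4$. Every history within $c/\tau$ of this cycle gives a solution that coincides with a time shift of $q$ after time $5\tau$.*

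*The constant $c$ depends only on a Lipschitz constant $L\ge1$ of $g$. The period $T$ is continuous in $g$ in the maximum norm, and depends on $g|_{[-\eta,\eta]}$ only through its integral.*

*Proof.* Extend $g$ to $\mathbb R$ by constants. The solutions below stay in $[-11,11]$. Put $w=1-g$, so that $w(z)=0$ for $z\le-\eta$ and $\dot x=1-w(x(t-\tau))$.

*Step 1: one pulse.* For $d\in I=[4.2,4.8]$ define

$$G(s)=s-\int_{-\infty}^sw(z)\,dz,\qquad P_d(t)=d+G(t-d),\qquad T=\int_{\mathbb R}w(d+G(s))\,ds.$$

Thus $P_d$ is the response to a delayed signal that rises at unit speed. The function $G$ differs by at most $24\eta$ from its counterpart $G_0$ for $g_0$.

For $s$ within $\eta$ of $0$, $2$ or $4$, the value $d+G(s)$ is within $26\eta$ of $d$, $d-1$ or $d-5$, respectively. There the integrand of $T$ equals $\frac32$, $3$ or $0$, independently of $d$. On the four remaining intervals, $G$ has slopes $1,-\frac12,-2,-\frac12$. Each contributes to $\partial T/\partial d$ the increment of the integrand divided by the slope. Hence

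$$\frac{\partial T}{\partial d}=\frac{3/2-0}{1}+\frac{3-3/2}{-1/2}+\frac{0-3}{-2}+0=0. \tag{11}$$

For $g_0$, the pulse is positive for a time $(3d+3)/2$ and lies in $(2,4)$ for a time $(21-3d)/2$. This gives the value $\frac32\cdot12=18$. The integrands for $g$ and $g_0$ differ by at most $4$, and only when $d+G_0$ is within $25\eta$ of $0$, $2$ or $4$. Those times have total length $300\eta$, so $|T-18|\le0.12$.

Continuity in $g$ follows from the formula for $T$. A change of $g$ in the central layer with zero integral leaves $G$ unchanged for $|s|\ge\eta$. Both crossings of that layer occur at constant speed, so $T$ is unchanged too.

*Step 2: the response to a pulse.* For $d,d'\in I$ put

$$Q_{d,d'}(t)=t-\int_{-\infty}^{t-d}w(P_{d'}(s))\,ds.$$

This function satisfies

$$Q=P_d\ \text{ for }t\le d+4.1,\qquad -10<Q\le-0.15\ \text{ on }[d+4.1,\,T-0.5],\qquad Q=t-T\ \text{ for }t\ge14. \tag{12}$$

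The first property holds because $P_{d'}(s)=s$ for $s\le4.1$. The third holds because $P_{d'}(s)\le-0.19$ for $s\ge d'+4$.

For the second, note that $Q(d+4.1)\le-0.19$. Until $P_{d'}(t-d)$ falls to $-\eta$, the derivative $\dot Q=g(P_{d'}(t-d))$ is negative, except during layer crossings of total duration $6\eta$. Afterwards $Q=t-T$. This gives the upper bound. The lower bound follows from $Q\ge t-T-6\eta$ and $t\ge8.3$.

By (12), $w(Q_{d,d'})=w(P_d)$ for $t\le T-0.5$. So the $T$-periodic extension $q$ of $Q_{d,d}|_{[-1,T-1]}$ solves the equation with delay $d$, and hence with delay $d+nT$.

*Step 3: stability.* We follow the timing of pulses, as is customary for oscillators with pulsatile delayed feedback [18]. Suppose that $|x-q|\le\varepsilon$ on $[-2-\tau,-2]$, where $111L^2n\varepsilon\le0.1$.

Set $t_k=kT$ and $d_k=d$ for $-n\le k<0$, and set $t_0=-2-x(-2)$. Let $S=[-0.1,9]$. Define $w_k(s)=w(x(t_k+s))$ on $S$ and $w_k=0$ elsewhere. For $k\ge0$ define recursively

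$$d_k=t_{k-n}+\tau-t_k,\qquad t_{k+1}=t_k+\int w_{k-n}.$$

Let $E_k=\int|w_k-w(P_{d_k})|$ be the error in the shape of pulse $k$. We prove by induction that:

1. $d_k\in I$, and $x(t_k-1)=-1$ for $k\ge0$;
2. $w(x)$ vanishes outside the intervals $t_k+S$;
3. $E_k\le10L\varepsilon$ for $k<0$, $E_k\le100L^2\varepsilon$ for $0\le k<n$, and $E_k=0$ for $k\ge n$.

For the history these follow from (12). Also $x$ rises at unit speed on $[-2,t_0-1]$, so $x(t_0-1)=-1$.

Put $\beta_k=t_{k+1}-t_k-T$. Then $\beta_k=0$ for $k<-1$ and $|\beta_{-1}|\le\varepsilon$. By (11), $|\beta_k|\le E_{k-n}$ for $k\ge0$. At every stage of the induction, the sum of the $|\beta_k|$ defined so far is therefore at most $111L^2n\varepsilon\le0.1$. It follows that

$$d_k=d-\sum_{j=k-n}^{k-1}\beta_j\in I. \tag{13}$$

For $-1\le s\le t_{k+1}-t_k-1$, the delayed time $t_k+s-\tau$ lies in $t_{k-n}+[-6,14]$. This interval meets only pulse $k-n$, so

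$$x(t_k+s)=s-\int_{-\infty}^{s-d_k}w_{k-n}. \tag{14}$$

In particular, $x(t_k+s)=s$ for $s\le4.1$, and $x(t_{k+1}-1)=-1$. The right side of (14) is within $E_{k-n}\le0.1$ of $Q_{d_k,d_{k-n}}(s)$. By (12), $w(x)$ vanishes for $s\ge d_k+4.1$, and $E_k\le10LE_{k-n}$.

If $k\ge n$, then pulse $k-n$ already rises at exactly unit speed, so $w_{k-n}(s)=w(s)$ for $s\le4.1$. Then (14) gives $x(t_k+s)=P_{d_k}(s)$ for $s\le d_k+4.1$, and hence $E_k=0$. This completes the induction.

Now $\beta_k=0$ for $k\ge2n$. By (13), $d_k=d$ for $k\ge3n$. By (14), $x(t_k+s)=q(s)$ for $k\ge4n$.

Finally, any other phase of the cycle reaches the one used here in time less than $T$. During this time errors grow by a factor of at most $1+LT$. Since $n\le\tau/T$, the lemma follows. ∎

Together with continuous dependence on the history, Lemma 3 shows that the cycle is asymptotically stable.

### F. Attractors at every delay

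Say that $f$ *contains a cell of size $R$ and frequency $\nu$* if $f(x)=\alpha R\,g(x/R)$ on $[-11R,11R]$, where $g$ is a cell with period $T$ and $\nu=\alpha/T$. Rescaling Lemma 3 shows that (1) then has a stable cycle whenever

$$\nu\tau\in n+[0.245,\,0.255]\quad\text{for some integer }n\ge1. \tag{15}$$

One cell serves only one per cent of the delays, so we combine many. For $m\in\mathbb Z$ and $a\ge2^{-m}$, the *block* $(m,a)$ consists of the frequencies

$$\nu=a+2^{-m}i/200\in(a,2a],\qquad i=1,\dots,200.$$

For every $\tau\in[2^m,2^{m+1}]$, one of them satisfies (15). Indeed, the numbers $\nu\tau$ exceed $1$, advance in steps of at most $0.01$, and span at least $0.995$, whereas the gaps in (15) have length $0.99$.

To insert cells into a given function, fix a smooth cell $g_*$, extended by constants, with $g_*=g_0$ for $\eta/2\le|z|\le1$ and $g_*\le-\frac12$ for $z\ge1$. Also fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ for $\eta\le|z|\le11$ and vanishes outside $\eta/2\le|z|\le12$.

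**Lemma 4.** *Let the sizes $R_j$ form a finite or infinite geometric sequence with ratio $10^6$ or $10^{-6}$. Let $\nu_j>0$, with $\nu_i\le2\nu_j$ whenever $R_i<R_j$. Suppose that $f_0$ is smooth, that $xf_0(x)<0$ on each set $A_j=\{\eta R_j/2\le|x|\le12R_j\}$, and that $|f_0|\le\nu_jR_j$ for $|x|\le\eta R_j$. Put*

$$f(x)=\big(1-\theta(x/R_j)\big)f_0(x)+\theta(x/R_j)\,\alpha_jR_j\,g_*(x/R_j)\quad\text{on }A_j, \tag{16}$$

*and $f=f_0$ elsewhere. Then the numbers $\alpha_j\in[17.8\nu_j,18.2\nu_j]$ can be chosen so that $f$ contains a cell of size $R_j$ and frequency $\nu_j$ for every $j$. Moreover, $f$ has the same sign as $f_0$, and $|f|\le\alpha_jR_j$ for $|x|\le\eta R_j$.*

*Proof.* The sets $A_j$ are disjoint, and (16) is a convex combination of terms with the same sign. For $R_i<R_j$ we have $2\alpha_iR_i\le\alpha_jR_j$. This gives the bound in the central layer, so each insertion is a cell.

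Choose the $\alpha_j$ from the smallest cell outwards. With the inner cells fixed, $\alpha_j/T$ is continuous in $\alpha_j$. It is at most $\nu_j$ at the left end of the allowed range and at least $\nu_j$ at the right end, so it takes the value $\nu_j$.

If $R_j\to0$, the $\nu_j$ are bounded and $f_0(0)=0$, so the functions (16) are uniformly Lipschitz. Apply the construction to finite truncations, and pass to a subsequence along which every $\alpha_j$ converges. The functions converge uniformly, and the continuity of $T$ preserves the frequencies. ∎

*Proof of Theorem 3.* Let $f_0=-V_0'$. Fix $C_0$ with $|f_0|\le C_0R^p$ on $[-R,R]$ for all $R\ge1$. Take $R_j=10^{6j}R_0$ with $R_0$ large, and divide these sizes into consecutive groups of 200.

For group $l$, put $a_l=C_0R^{p-1}$, where $R$ is its largest size. Since $a_l\to\infty$, there is a sequence $m_l$ with $2^{-m_l}\le a_l$ that takes every integer value infinitely often. Assign the block $(m_l,a_l)$ to group $l$ and apply Lemma 4.

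We obtain a smooth potential $V_1$ that equals $V_0$ on a large interval and has no new critical points. The ratios $\alpha_j/R_j^{p-1}$ lie between two positive constants, so $V_1$ satisfies (H). For every $\tau>0$, infinitely many cells satisfy (15). Their cycles are distinct, because their maxima lie in $(4R_j,5R_j)$.

It remains to make the potential analytic. Consider $V=V_1+u$, where $u$ and its first three derivatives are bounded by a positive continuous function $\epsilon(x)\le1$.

Fix $j$. Let $\chi_j(x)=\chi(x/R_j)$, where $\chi$ is a fixed smooth cutoff equal to $1$ for $|z|\le\eta/2$ and to $0$ for $|z|\ge\eta$. The perturbation $(\chi_ju)'$ is supported in the central layer, has zero integral, and is smaller than $\alpha_jR_j$ when $R_0$ is large. By Lemma 3, $-(V_1+\chi_ju)'$ still contains a cell of size $R_j$ and frequency $\nu_j$.

As $u$ varies, these functions are bounded in $C^2[-11R_j,11R_j]$. Their closure in $C^1$ is therefore compact, and it consists of cells with the same frequency. The delays in $[2^{m_l},2^{m_l+1}]$ served by cell $j$ also form a compact set.

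For each such function and delay, take a section transversal to the rising part of the cycle. By Lemma 3, the return map over sufficiently many periods is locally constant. In the form (2), the solution is obtained by finitely many integrations. The implicit function theorem therefore shows that the return map and its derivative depend continuously on the history and on $\tau f\in C^1$ (see also [19]). For nearby functions the map is a contraction of a small ball, so an exponentially stable cycle persists nearby. Compactness gives a single $C^1$ tolerance for cell $j$.

The remaining perturbation $((1-\chi_j)u)'$ is within this tolerance if $\epsilon(x)$ is small enough on $A_j$. The sets $A_j$ are disjoint and locally finite, so one positive continuous $\epsilon(x)$ works for all $j$. Reducing it further preserves (H) and the number of wells.

Whitney's approximation theorem [20] states that any smooth function on $\mathbb R$ can be approximated by a real-analytic one, together with three derivatives, within any positive continuous $\epsilon(x)$. Applying it to $V_1$ gives the required $V$. ∎

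The proof shows that the cycles exist for a whole open set of potentials in the Whitney $C^3$ topology.

*Proof of Theorem 4.* We insert cells around every minimum $x^*$, using the same frequencies at each. Choose $\Lambda$ with $|V_0'(x)|\le\Lambda|x-x^*|$ near the minima, and choose $m_0$ with $a=2^{-m_0}\ge\Lambda$. For bounded frequencies, the change (16) tends to zero uniformly with the largest size. So the closeness requirements hold when all sizes are small.

(a) Use the blocks $(m,a)$ for $m_0\le m\le m_1$, where $2^{m_1}\ge1/\epsilon$. Add $r$ rationally independent frequencies in $[a,2a]$. There are finitely many cells, so $V$ is smooth and $V'=V_0'$ near each critical point.

The minima are linearly stable for $\tau<\pi/(2\Lambda)$, which includes $\tau\le2^{m_0}$. The blocks cover the rest of $[0,1/\epsilon]$. By the Kronecker–Weyl equidistribution theorem, the delays for which all $r$ extra frequencies fail (15) have density $0.99^r$. This is less than $\epsilon$ for large $r$. Lemma 3 gives the radius $c/\tau$.

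(b) Use the blocks $(m,a)$ for all $m\ge m_0$, with sizes tending to zero. They cover every $\tau\ge2^{m_0}$. By (16), $V'$ is locally Lipschitz and

$$c\le V'(x)/(x-x^*)\le\Lambda'$$

near $x^*$, with $\Lambda'$ independent of the sizes. Yorke's theorem [21] states that under this sector condition $x^*$ is asymptotically stable when $\Lambda'\tau<3/2$. The remaining delays lie in a compact subinterval of $(0,\infty)$. We cover them by finitely many further blocks with a common larger $a$, placed outside the other cells. ∎

## V. Relevance to optimisation

For one variable, Theorem 1 justifies the exploration stage proposed in [1,2] for any number of wells. Start from any non-stationary constant history with $\tau\ge\tau_\infty$. The smallest value of $V$ met by the time (4) is then the global minimum.

The same theorem limits the delays that can be held for a long time. For any $N$, a run from such a history diverges if $\tau\ge\tau_\infty$. For $N>1$ it guarantees departure from every well, but not passage near the other minima.

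Theorem 4(a) shows that the depths, widths and bottom curvatures of the wells cannot determine a delay beyond which trapping stops. The modified potential keeps the widths and curvatures exactly, and the depths up to an arbitrarily small error. Nevertheless, each well holds an attractor for most delays. By Theorem 2, a suitable disturbance of order $1/\tau$ releases the system from any such trap.

## VI. Discussion and Conclusion

Under (H), the visiting of all minima and the escape to infinity seen in [1] are now theorems for nearly constant histories at large delay. The disappearance of attractors is false in general. What always holds is that attractors of bounded amplitude come within $O(1/\tau)$ of escaping histories.

Some growth assumption is necessary. If $N=1$ and $|f|\le C(1+|x|)^p$ with $p<1$, the argument of Step 4 gives $M(t)\le M(0)+b+C\tau M(t)^p$, so all solutions are bounded. We have not treated the borderline case $p=1$.

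We have not proved the particular chain of homoclinic bifurcations found in [1] at intermediate delays, and we give no numerical value for $\tau_\infty$. It remains open whether the specific potentials of [1], or $x^4/4-x^2/2$, have attractors at arbitrarily large delays. It is also open whether Theorem 4(b) can hold for a $C^2$ potential with non-degenerate minima.
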